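\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tran}{Tran}

\begin{document}

\title{Representations of a $p$-adic group are determined by\\ finitely many character values}
\author{Claude}
\date{Autonomous unpublished manuscript}
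\maketitle

\begin{abstract}
In this paper, we prove that an irreducible representation of a connected reductive group over a $p$-adic field is determined by the values of its Harish-Chandra character at finitely many regular elements, chosen once for the group. There is no hypothesis on $p$, on the residue field, on the ramification of the group, or on the representation. The elements may be picked arbitrarily in finitely many fixed open sets, and elliptic elements suffice for the discrete series. We show in the same way that an endoscopic character identity between packets of bounded size holds everywhere as soon as it holds on a fixed finite set. The proofs rest on a $p$-adic version of Harish-Chandra's formula for radial components and on an uncertainty principle for invariant functions on the Lie algebra.
\end{abstract}

\section{Introduction}

In this paper, we study how much of the character $\theta_\pi$ one must know in order to recognize an irreducible representation $\pi$ of $G(F)$, where $F$ is a finite extension of $\mathbb{Q}_p$ and $G$ is a connected reductive group over $F$. Our main result is that finitely many values are enough, at elements that do not depend on $\pi$.

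We begin by recalling where the question comes from. Harish-Chandra singled out each discrete series representation of a real group by its character on a compact torus, and the local Langlands correspondence for these representations is defined through his formula. Henniart \cite{henniart1,henniart2} showed that certain supercuspidal representations of $\mathrm{GL}(n,F)$ are determined by their characters on the very regular elements. Adrian \cite{adrian} treated $\mathrm{PGL}(2,F)$ for odd $p$. He attached to a Langlands parameter a formula of Harish-Chandra's type on a double cover of an elliptic torus, proved that exactly one supercuspidal character agrees with it far from the identity, and recovered the Langlands correspondence in this way. The double covers and the character formulas have since been extended to tame groups by Kaletha \cite{kaletha1,kaletha2}, Fintzen, Kaletha and Spice \cite{fks}, and Fintzen and Kaletha \cite{fk}.

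To turn a character formula into a characterization, one needs a uniqueness theorem. The strongest that we know of is due to Chan and Oi \cite{chanoi}. They assume that $G$ is tame and that $p$ does not divide the order of the Weyl group, and they prove that a regular supercuspidal representation is determined, among supercuspidal representations, by its character on the very regular elements, provided that its torus has enough such elements. For other supercuspidal representations they characterize certain families rather than individual representations. As they point out, the tame ramified elliptic tori of $\mathrm{SL}(n)$ have no very regular elements at all. For an arbitrary group, the orthogonality relations determine a discrete series representation from its character on the entire elliptic set \cite{clozel}. That set comes arbitrarily close to the singular elements, where characters are hardest to compute.

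We now state our results. Let $G(F)^{reg}$ be the set of regular semisimple elements of $G(F)$, and $G(F)^{ell}$ the subset of elliptic ones.

\begin{theorem}\label{main1}
Let $G$ be a connected reductive group over $F$, and let $\ell\geq1$. There exist finitely many non-empty open subsets $V_1,\dots,V_m$ of $G(F)^{reg}$, depending only on $G$ and $\ell$, such that the following holds for every complex linear combination $\theta$ of at most $\ell$ irreducible characters of $G(F)$.

(i) If $\theta\neq0$, then $\theta$ is nowhere zero on one of the $V_j$.

(ii) If $\theta$ is not identically zero on $G(F)^{ell}$, then $\theta$ is nowhere zero on one of the $V_j$ that are contained in $G(F)^{ell}$.
\end{theorem}

Taking $\ell=2$ gives the uniqueness theorem.

\begin{theorem}\label{main2}
There is a finite set $\Gamma\subset G(F)^{reg}$, which can be chosen inside any given dense subset of $G(F)$, with the following properties. Let $\pi$ and $\pi'$ be irreducible representations of $G(F)$.

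(i) If $\theta_\pi=\theta_{\pi'}$ on $\Gamma$, then $\pi\cong\pi'$.

(ii) If $\pi$ is in the discrete series, $\pi'$ is tempered, and $\theta_\pi=\theta_{\pi'}$ on $\Gamma\cap G(F)^{ell}$, then $\pi\cong\pi'$.
\end{theorem}

The content of these theorems is their uniformity. As the depth of $\pi$ grows, $\theta_\pi$ oscillates on smaller and smaller scales, but $\Gamma$ stays fixed. There is a parallel statement on the other side of the Langlands correspondence. The absolute Galois group of $F$ is topologically finitely generated, so its continuous complex representations of a given dimension are determined by their traces at finitely many fixed elements.

For general groups the Langlands correspondence is normalized by the endoscopic character identities. Suppose that the derived group of $G$ is simply connected, as one may arrange by passing to a $z$-extension. Let $G'$ be the group of an endoscopic datum for $G$, and let $\Delta$ be a Langlands--Shelstad transfer factor \cite{ls1}, with the term $\Delta_{IV}$ omitted. For a stable class function $\theta'$ on $G'(F)^{reg}$ and $\gamma\in G(F)^{reg}$, set
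\begin{equation}\label{eq:tran}
\Tran(\theta')(\gamma)=\sum_{\gamma'}\Delta(\gamma',\gamma)\,\frac{|D_{G'}(\gamma')|^{1/2}}{|D_G(\gamma)|^{1/2}}\,\theta'(\gamma').
\end{equation}
Here $\gamma'$ runs over the stable classes related to $\gamma$, and $D_G$, $D_{G'}$ are the Weyl discriminants.

\begin{theorem}\label{main3}
Let $G$ and $G'$ be as above, and let $\ell\geq1$. There exist finitely many non-empty open subsets $V_1,\dots,V_m$ of $G(F)^{reg}$ with the following property. Let $\theta$ be a linear combination of at most $\ell$ irreducible characters of $G(F)$, and let $\theta'$ be a stable linear combination of at most $\ell$ irreducible characters of $G'(F)$. If the identity $\theta=\Tran(\theta')$ holds at one element of each $V_j$, then it holds on all of $G(F)^{reg}$.
\end{theorem}

The proofs use no construction or classification of representations. In section \ref{realgroups} we recall the facts about real groups that guide us. In section \ref{radialsection} we show that, on a fixed neighborhood of a regular element in its torus, every irreducible character is a combination of boundedly many characters of the torus. In section \ref{singularsection} we show that a short combination of irreducible characters cannot be concentrated near the singular set. Section \ref{proofs} deduces that a compact set of regular elements suffices, and then passes to a finite set by reducing character values modulo $p$.

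We end the introduction with some comments on the scope of the theorems. Firstly, the $V_j$ come from a compactness argument and are not explicit. We do not claim that they consist of very regular elements or that they come from a single torus, so the theorems of Henniart, Adrian, and Chan and Oi say more about the location of the test elements in the cases that they cover. Secondly, the $V_j$ must depend on $\ell$, since any $m+1$ functions are linearly dependent on $m$ points. Finally, characteristic zero is necessary. If $F=\mathbb{F}_q((t))$, then $F^*/(F^*)^p$ is an infinite profinite group of exponent $p$, so every finite subset of $F^*$ is killed by some smooth character $\chi$ of order $p$. For a suitable such $\chi$, the irreducible principal series of $\mathrm{PGL}(2,F)$ attached to $\chi$ and to $1$ have the same character on any given finite set.

\section{Notation and Definitions}\label{notation}

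Throughout, $F$ is a finite extension of $\mathbb{Q}_p$ with ring of integers $\mathfrak{o}_F$, and $\psi$ is a non-trivial additive character of $F$. Representations are smooth and complex. We write $W$ for the absolute Weyl group of $G$. Gothic letters denote Lie algebras over $F$, the adjoint action is written $gX$, and $e^X$ stands for $\exp X$. The connected centralizer of a semisimple element $s$ is $G_s$. \emph{Regular} means regular semisimple. A regular element of a group or of a Lie algebra is \emph{elliptic} if its connected centralizer is anisotropic modulo the center. Recall that there are finitely many conjugacy classes of maximal tori over $F$.

A \emph{lattice} is a compact open $\mathfrak{o}_F$-submodule. We fix a non-degenerate invariant symmetric form $\langle\,,\rangle$ on $\fg$. It remains non-degenerate on the Lie algebra $\fm$ of any connected reductive subgroup $M$ of maximal rank. For $X,Y\in\fm$ we put $\psi_X(Y)=\psi(\langle X,Y\rangle)$, and for a lattice $L\subset\fm$ we put $L^\perp=\{X\in\fm:\psi_X|_L=1\}$. The Fourier transform is $\hat f(X)=\int_\fm f\,\overline{\psi_X}$, extended to distributions as usual. If $f$ is integrable on $L$, its \emph{spectrum} on $L$ is
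$$\Sp_L(f)=\Big\{X\in\fm:\int_Lf\,\overline{\psi_X}\neq0\Big\}.$$

A \emph{domain} in $\fm$ is the inverse image of a compact open subset of $(\fm/\!/M)(F)$. It is open, closed and invariant, and it meets each Cartan subalgebra in a compact set. The closure of each orbit contains a semisimple element, which can be conjugated into one of finitely many Cartan subalgebras. It follows that each domain lies in $M(F)L$ for some lattice $L$, and that for each lattice $L$ the set $M(F)L$ contains a domain around $0$.

We call a function $f$ on $\fm^{reg}$ \emph{moderate} if it is invariant and locally constant and $|D_M|^{1/2}f$ is locally bounded on $\fm$. Such a function is locally integrable. We will use two theorems of Harish-Chandra.
\begin{itemize}
\item The Fourier transform of an invariant distribution supported in a domain is a moderate function \cite[Theorem 4.4]{hc}.
\item An irreducible character $\theta_\pi$ is locally integrable, it is locally constant on $G(F)^{reg}$, and $|D_G|^{1/2}\theta_\pi$ is locally bounded on $G(F)$ \cite[Theorem 16.3]{hc}.
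\end{itemize}

Let $s\in G(F)$ be semisimple, let $M=G_s$, and let $\omega$ be a sufficiently small domain around $0$ in $\fm$. Then $|D_G(se^Y)|$ is a positive constant times $|D_M(Y)|$ on $\omega$. For a class function $\theta$, we define $\theta_{s,\omega}(Y)$ to be $\theta(se^Y)$ if $Y\in\omega$, and $0$ otherwise. If $\theta$ is an irreducible character, then $\theta_{s,\omega}$ is moderate.

The following lemma is well known.

\begin{lemma}\label{elliptic}
Let $f$ be a moderate function on $\fm$ that is supported in a domain. Then $f$ vanishes on $\fm^{ell}$ if and only if $\hat f$ does.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\fm^{ell})$. Its constant terms along proper parabolic subalgebras vanish. The Fourier transform commutes with constant terms, so the orbital integrals of $\hat\phi$ vanish at all non-elliptic regular elements (see \cite[Section 13]{kottwitz}). If $f$ vanishes on $\fm^{ell}$, the Weyl integration formula gives $\int\hat f\phi=\int f\hat\phi=0$. The converse follows by exchanging $f$ and $\hat f$.
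\end{proof}

\section{Character formulas for real groups}\label{realgroups}

We briefly describe the theory over $\mathbb{R}$, which serves only as a model. Let $\theta$ be a class function on a real reductive group, $T$ a Cartan subgroup, and $z$ an element of the center of the enveloping algebra. Harish-Chandra's formula for radial components computes the restriction of $z\theta$ to $T^{reg}$ by applying a constant coefficient operator to $|D_G|^{1/2}\theta|_T$. If $\pi$ is irreducible with infinitesimal character $\nu$, one deduces that near a regular element $\gamma\in T$,
$$\big(|D_G|^{1/2}\theta_\pi\big)(\gamma e^Y)=\sum_{w\in W}p_w(Y)\,e^{\langle w\nu,Y\rangle}$$
for certain polynomials $p_w$. The same expression remains valid until one reaches a singular element.

Over $F$, we will replace $z$ by convolution with an invariant function on a small compact open subgroup. The infinitesimal character will then be defined only up to a bounded error, but this is enough to prove the following.

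\begin{proposition}\label{localformula}
Let $\gamma\in G(F)^{reg}$ and $T=G_\gamma$. There is a compact open subgroup $T_0\subset T(F)$, with $\gamma T_0\subset G(F)^{reg}$, such that for every irreducible representation $\pi$ of $G(F)$, the function $t\mapsto\theta_\pi(\gamma t)$ is a linear combination of at most $|W|$ smooth characters of $T_0$.
\end{proposition}

The new difficulty over $F$ is that infinitely many sets $\gamma T_0$ accumulate at each singular element, and the coefficients change from one to the next. It is overcome in section \ref{singularsection}.

\section{Radial components and the local character formula}\label{radialsection}

In this section we prove proposition \ref{localformula}. In sections \ref{setup} and \ref{radialformula} we obtain a formula for radial components from a change of variables. The change of variables comes from a deformation argument of the kind used by Kashiwara and Vergne \cite{kv}, Duistermaat \cite{duistermaat}, and Alekseev and Meinrenken \cite{am}. In section \ref{spectrumsection} we combine the formula with Howe's Kirillov theory.

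\subsection{Setup}\label{setup}

Let $M$ be the connected centralizer of a semisimple element of $G(F)$ or of $\fg$. Write $\fg=\fm\oplus\fq$, where $\fq$ is orthogonal to $\fm$, and let $\pr:\fg\to\fm$ be the projection. Let $\fv=\fm\oplus\fg$ be the Lie algebra of $M\times G$, with the direct sum form, and define
$$\lambda:\fv\to\fm,\qquad\lambda(Y,Z)=Y+\pr Z.$$
We embed $\fm$ diagonally in $\fv$, so that $\langle X,\lambda[v,b]\rangle=\langle[X,v],b\rangle$ for $X\in\fm$ and $v,b\in\fv$.

By a \emph{germ} we mean a germ at $0\in\fv$ of an $F$-analytic map. A germ $U:\fv\to\fg$ is \emph{equivariant} if $dU_v[X,v]=[X,U(v)]$ for all $X\in\fm$. For such a germ and any $\beta\in\fg$, we have
\begin{equation}\label{eq:bracket}
\pr[U(v),\beta]=\lambda[v,dU_v^*\beta],
\end{equation}
where $*$ denotes the adjoint. Indeed, both sides pair with $X\in\fm$ to give $\langle dU_v[X,v],\beta\rangle$.

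\begin{lemma}\label{moser}
Let $\Phi:\fv\to\fm$ and $B:\fv\to\End(\fv)$ be germs such that $\Phi(0)=0$ and
\begin{equation}\label{eq:dphi}
d\Phi_v(\delta)=\lambda(\delta)+\lambda[v,B(v)\delta]\qquad\forall\,\delta\in\fv.
\end{equation}
Then there is a germ $k:\fv\to M(F)\times G(F)$ such that $k(0)=1$ and $\Phi(v)=\lambda(k(v)v)$.

Suppose that $\Phi$ and $B$ depend analytically on a parameter in a compact analytic manifold, and that (\ref{eq:dphi}) holds for some of its values. Then $k$ can be taken analytic in the parameter, and the conclusion holds for all of those values on a single neighborhood of $0$.
\end{lemma}

\begin{proof}
Put $\Phi_t(v)=t^{-1}\Phi(tv)$. This is analytic in $(t,v)$, and $\Phi_0=\lambda$. Let $B_n$ be the homogeneous part of $B$ of degree $n$. By (\ref{eq:dphi}) and Euler's identity,
$$\partial_t\Phi_t(v)=\lambda[v,c(t,v)],\qquad c(t,v)=\sum_{n\geq0}\frac{n+1}{n+2}\,t^nB_n(v)v,$$
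and the series converges near $(0,0)$. For $b\in\fv$, (\ref{eq:dphi}) also gives
$$(d\Phi_t)_v[b,v]=-\lambda\big[v,\ b-tB(tv)[b,v]\big].$$
The linear equation $b-tB(tv)[b,v]=c(t,v)$ has a unique solution $b(t,v)$ near $(0,0)$. It is analytic, and $b(t,0)=0$. By the existence theorem for analytic differential equations in characteristic zero \cite[Part II, Chapter V]{serre}, there is an analytic solution $k_t(v)$ near $(t,v)=(0,0)$ of
$$(\partial_tk_t)k_t^{-1}=b(t,k_tv),\qquad k_0=1.$$
It satisfies $k_t(0)=1$. The formulas above show that $\Phi_t(k_t(v)v)$ has derivative zero in $t$, so it equals $\lambda(v)$ as a power series.

Fix a small $t\neq0$ and put $k'(v)=k_t(t^{-1}v)$. Then $\Phi(k'(v)v)=\lambda(v)$. The germ $v\mapsto k'(v)v$ has the identity as its differential at $0$, so it has an inverse $\iota$, and $k(v)=k'(\iota(v))^{-1}$ is the required germ.

The construction of $k$ uses only $B$ and is analytic in any parameter. By compactness, one choice of $t$ and one ball of convergence serve for all values of the parameter.
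\end{proof}

\subsection{The formula for radial components}\label{radialformula}

Fix a lattice $L_0\subset\fg$ such that $L_0=(L_0\cap\fm)\oplus(L_0\cap\fq)$, and a compact open subgroup $K_0\subset G(F)$ that stabilizes it. We use the norm on $\fg$ with unit ball $L_0$. A lattice $L=cL_0$, $c\in F^*$, will be called \emph{standard}, and we write $L_M=L\cap\fm$.

\begin{proposition}\label{radial}
(i) Suppose that $M=G_s$ for a semisimple $s\in G(F)$, and let $L$ be a sufficiently small standard lattice. There is a map $\kappa:L_M\times L\to K_0$ such that, for each $Y\in L_M$, the map $Z\mapsto\kappa(Y,Z)Z$ is a measure preserving bijection of $L$, and
$$se^Ye^Z\ \text{ is $K_0$-conjugate to }\ s\exp\big(Y+\pr(\kappa(Y,Z)Z)\big).$$

(ii) Let $L$ be any standard lattice. There is an $\epsilon>0$ such that, for every $S$ in the center of $\fm$ with $\ad S|_\fq$ invertible and $\|(\ad S|_\fq)^{-1}\|\leq\epsilon$, the same statement holds for the elements $S+Y+Z$ and $S+Y+\pr(\kappa(Y,Z)Z)$ of $\fg$.
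\end{proposition}

\begin{proof}
(i) Since $s^{-1}-1$ is invertible on $\fq$, the inverse function theorem gives unique germs $u:\fv\to\fq$ and $\Phi:\fv\to\fm$ in the variable $v=(Y,Z)$, vanishing at $0$, such that $se^Ye^Z=e^use^\Phi e^{-u}$. By uniqueness they are equivariant. With $u'=s^{-1}u\in\fq$, the equation reads
\begin{equation}\label{eq:product}
e^Ye^Z=e^{u'}e^\Phi e^{-u}.
\end{equation}
If $x$ is a product of exponentials of germs $U_i$ vanishing at $0$, the series for $\mathrm{Ad}(e^{-U_i})$ and $e^{-U_i}de^{U_i}$ show that $x^{-1}dx=\sum dU_i+\sum[U_i,\beta_i]$ for some analytic $\fg$-valued $1$-forms $\beta_i$. Apply this to both sides of (\ref{eq:product}) and project to $\fm$. Since $\pr du=\pr du'=0$, we find that $d\Phi-\lambda$ is a sum of terms $\pr[U,\beta]$ with $U$ equivariant. By (\ref{eq:bracket}), $\Phi$ satisfies (\ref{eq:dphi}).

Let $k=(m,g)$ be given by lemma \ref{moser}, and put $\kappa=m^{-1}g$. Then $\Phi=m\big(Y+\pr(\kappa Z)\big)$. If $L$ is small, then $e^u$, $m$ and $\kappa$ take values in $K_0$, which gives the conjugacy. Moreover, since $\kappa(0,0)=1$, the map $Z\mapsto\kappa(Y,Z)Z-Z$ is a contraction of $L$ that vanishes at $0$. Hence $Z\mapsto\kappa(Y,Z)Z$ is an isometry of $L$ onto itself, and so it preserves the measure.

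(ii) Put $A=-(\ad S|_\fq)^{-1}$. We solve $S+Y+Z=e^{\ad u}(S+\Phi)$ with $\Phi\in\fm$ and $u=Aw$, $w\in\fq$. Since $[u,S]=w$, the equation becomes
$$Y+Z=\Phi+w+[u,U],\qquad U=\sum_{n\geq1}\frac{(\ad u)^{n-1}\Phi}{n!}+\sum_{n\geq2}\frac{(\ad u)^{n-2}w}{n!}.$$
In this form it does not involve $S$, and it makes sense for every $A$ in the unit ball of $\End(\fq)$, which is a compact analytic manifold. It defines germs $\Phi,w,u,U$ that depend analytically on $A$. If $A$ comes from an element $S$, then $A$ commutes with $M(F)$ and these germs are equivariant. In that case we differentiate $\Phi=\lambda-\pr[u,U]$ and use (\ref{eq:bracket}) to obtain (\ref{eq:dphi}), with
$$B=dU^*du-du^*dU.$$
This expression is analytic in $A$ on the whole unit ball. By the second part of lemma \ref{moser} and the argument in (i), there is a standard lattice $L_1$ for which the assertion holds with $\epsilon=1$. Multiplying $S$, $Y$ and $Z$ by a common scalar $c$, we obtain it for $L=cL_1$ with $\epsilon=|c|^{-1}$.
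\end{proof}

Give $L$ volume one, and let $a$ be a locally constant $K_0$-invariant function on $L$. If $\theta$ is a $K_0$-invariant function on $G(F)$ and $\phi$ is one on $\fg$, the change of variables $Z\mapsto\kappa(Y,Z)Z$ gives, for $Y\in L_M$,
\begin{align}
\int_La(Z)\,\theta(se^Ye^Z)\,dZ&=\int_La(Z)\,\theta(se^{Y+\pr Z})\,dZ,\label{eq:radialgroup}\\
\int_La(Z)\,\phi(S+Y+Z)\,dZ&=\int_La(Z)\,\phi(S+Y+\pr Z)\,dZ.\label{eq:radiallie}
\end{align}
These hold in cases (i) and (ii) respectively, provided that the function $\eta(Y)=\theta(se^Y)$, or $\eta(Y)=\phi(S+Y)$, is integrable on $L_M$.

We will mostly use the following functions $a$. For a set of the form $\Omega=K_0(X_0+L^\perp)\subset\fg$, put $a_\Omega=\sum_{X\in\Omega/L^\perp}\overline{\psi_X}$. With $a=a_\Omega$, the right side of either formula is
\begin{equation}\label{eq:fourier}
\sum_{X\in(\Omega\cap\fm)/(L^\perp\cap\fm)}\frac{\psi_X(Y)}{\mathrm{vol}(L_M)}\int_{L_M}\eta\,\overline{\psi_X}.
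\end{equation}
Therefore, if the left side vanishes for all $Y\in L_M$, then $\Omega$ does not meet $\Sp_{L_M}(\eta)$.

\subsection{On the spectrum of an irreducible character}\label{spectrumsection}

\begin{proposition}\label{spectrum}
Let $s\in G(F)$ be semisimple, $M=G_s$, and $L$ a sufficiently small standard lattice. Let $\pi$ be any irreducible representation of $G(F)$, and put $\eta_\pi(Y)=\theta_\pi(se^Y)$. If $X,X'\in\Sp_{L_M}(\eta_\pi)$, then some element of $X+L^\perp$ is $G(F)$-conjugate to an element of $X'+L^\perp$.
\end{proposition}

\begin{proof}
We take $L$ so small that proposition \ref{radial}(i) holds both for $s$ and for $1$, that $L$ lies in an invariant set on which $\exp$ is injective, that $K=\exp L$ is a subgroup of $K_0$, and that $\exp:L\to K$ carries Haar measure to Haar measure. Define a function $e_\Omega$ supported on $K$ by $e_\Omega(e^Z)=a_\Omega(Z)$. Formula (\ref{eq:radialgroup}) for the element $1$ gives
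$$(e_\Omega*e_\Omega)(e^Y)=\int_La_\Omega(-Z)\,e_\Omega(e^Ye^Z)\,dZ=\int_La_\Omega(-Z)\,a_\Omega(Y+Z)\,dZ=a_\Omega(Y).$$
Thus $e_\Omega$ is a central idempotent for $K$, and it equals $\sum\dim(\rho)\,\overline{\tr\rho}$ for $\rho$ in some finite set $R_\Omega$ of irreducible representations of $K$. (This is the part of Howe's theory \cite{howe2} that we need. Compare the approach in \cite{bs}.)

Let $\Omega$ and $\Omega'$ be the sets of the above form that contain $X$ and $X'$. For $\theta=\theta_\pi$ and $a=a_\Omega$, the left side of (\ref{eq:radialgroup}) is $\tr\big(\pi(se^Y)\pi(e_\Omega)\big)$. By (\ref{eq:fourier}) we get $\pi(e_\Omega)\neq0$. So $\pi$ contains some $\rho\in R_\Omega$, and likewise some $\rho'\in R_{\Omega'}$. Since $\pi$ is irreducible, some $g\in G(F)$ intertwines $\rho'$ with $\rho$. The inner product of $e_\Omega$ with $x\mapsto e_{\Omega'}(g^{-1}xg)$ on $K\cap gKg^{-1}=\exp(L\cap gL)$ is a sum of non-negative terms, one of which is now positive. Hence
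$$\int_{L\cap gL}a_\Omega(Z)\,\overline{a_{\Omega'}(g^{-1}Z)}\,dZ\neq0.$$
It follows that $X_1-gX_1'\in(L\cap gL)^\perp=L^\perp+gL^\perp$ for some $X_1\in\Omega$ and $X_1'\in\Omega'$. Thus $\Omega$ meets $g\Omega'$, which is the assertion.
\end{proof}

The next lemma is a form of the Bauer--Fike estimate for perturbations of a diagonal matrix.

\begin{lemma}\label{perturb}
Let $\ft\subset\fg$ be a Cartan subalgebra and $R\subset\fg$ a lattice. There is a lattice $\Lambda\subset\ft$ such that, for each $Z\in\ft$, the set of $Z'\in\ft$ for which $Z'+R$ meets $G(F)(Z+R)$ is contained in at most $|W|$ cosets of $\Lambda$.
\end{lemma}

\begin{proof}
We work over $\overline F$. Choose finitely many algebraic representations $\rho_i$ of $G$ such that the functions $\tr\rho_i(\cdot)^n$ generate the $W$-invariant polynomials on $\ft$. Use bases of weight vectors, and let $c>0$ bound the matrix entries of all the $\rho_i(R)$.

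Let $A\in R$, and let $z_1,\dots,z_d$ be the eigenvalues of $\rho_i(Z)$. If $|x-z_k|>c$ for all $k$, then
$$|\det(x-\rho_i(Z+A))|=\prod_k|x-z_k|.$$
Take a closed disc of radius $c$, and let $x$ be at a distance $r$ slightly larger than $c$ from its center. Each side is then a constant times a power of $r$. Comparing exponents, we see that the disc contains equally many eigenvalues of $\rho_i(Z)$ and of $\rho_i(Z+A)$.

Let $\mu_k$ be the weights of $\bigoplus\rho_i$, with multiplicity. For $Z'$ as in the lemma, we conclude that there is a permutation $\sigma$ of the indices, preserving those of each $\rho_i$, such that the linear map
$$E_\sigma(Z,Z')=\big(\mu_k(Z')-\mu_{\sigma k}(Z)\big)_k$$
has all its coordinates bounded by $c$. By the choice of the $\rho_i$, the kernel of $E_\sigma$ lies in the union of the graphs of the elements of $W$. It therefore lies in the graph of a single $w$, and the linear map $(Z,Z')\mapsto Z'-wZ$ factors through $E_\sigma$. There are finitely many $\sigma$, so $Z'$ is within a fixed distance of one of the points $wZ$.
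\end{proof}

\begin{proof}[Proof of proposition \ref{localformula}]
Apply proposition \ref{spectrum} with $s=\gamma$, and lemma \ref{perturb} with $R=L^\perp$. The function $\eta_\pi$ is locally constant on $L_T$, so it is a finite sum of multiples of $\psi_X$, with $X$ in at most $|W|$ cosets of $\Lambda$. We may take $T_0=\exp(L_T\cap\Lambda^\perp)$.
\end{proof}

\section{Characters near a singular element}\label{singularsection}

In this section we work on the Lie algebra of a connected reductive group $M$ over $F$.

\begin{definition}\label{sparsedef}
A family of moderate functions on $\fm$, all supported in one domain, is \emph{sparse} if the following holds. For each Cartan subalgebra $\ft\subset\fm$ there are an integer $N$ and a lattice $\Lambda\subset\ft$ such that, for every member $f$, the function $\hat f|_{\ft^{reg}}$ is supported in at most $N$ cosets of $\Lambda$.
\end{definition}

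The cosets may depend on $f$, and they need not stay bounded. After recalling a finiteness result of Howe, we use it in section \ref{descentsection} to control $\hat f$ near a point that moves off to infinity. We then show that irreducible characters give sparse families, and that the members of a sparse family cannot concentrate near the singular set.

\subsection{Howe's finiteness lemma}

Let $H$ be a connected reductive group over $F$. We call a lattice $L\subset\fh$ \emph{adapted} if every parabolic $F$-subgroup of $H$ is defined by a cocharacter for which $L$ is the sum of its intersections with the weight spaces. The Moy--Prasad lattice $\fh_{x,0}$ at a special vertex $x$ is adapted, by the Iwasawa decomposition. Scalar multiples and duals of adapted lattices are adapted. The following lemma is due to Howe \cite{howe1} and Harish-Chandra \cite{hc}. We include their argument in the form that we need.

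\begin{lemma}\label{howe}
Let $L\subset\fh$ be an adapted lattice. Let $\Sigma\subset\fh$ be a set such that every limit of a sequence $c_jX_j$, with $X_j\in\Sigma$ and $c_j\to0$ in $F$, is nilpotent. Consider the invariant functions $\eta$ that are integrable on $L$ and satisfy $\Sp_L(\eta)\subset\Sigma$. Their restrictions form a finite-dimensional subspace of $L^1(L)$.
\end{lemma}

\begin{proof}
Put $c(X)=\int_L\eta\,\overline{\psi_X}$, and use a norm on $\fh$ with values in $|F|$. Let $E$ be a nilpotent element of norm one, and $\fn$ the nilradical of its Jacobson--Morozov parabolic subalgebra. Then $E\in\fn\subset[\fh,E]$. Since $L^\perp$ is adapted, a suitable value $h$ of a cocharacter satisfies $\|hE\|<1$ and $h^{-1}L^\perp\subset L^\perp+\fn$. So there is a lattice $R\subset\fh$ such that
$$h^{-1}L^\perp\subset Q:=L^\perp+[R,E].$$
In particular, both $Q^\perp$ and $hQ^\perp$ are contained in $L$. For $E'$ in a small neighborhood of $E$ we have $Q=L^\perp+[R,E']$ and $\|hE'\|<\|E'\|=1$.

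Let $X=b^{-1}E'$, with $b\in F^*$ small. For $u\in bR$, the element $e^u$ stabilizes $L$, and $e^uX\in X+[u,X]+L^\perp$. Since $c(e^uX)=c(X)$, the function $c$ is constant on $X+Q$. Averaging over this coset gives
$$c(X)=\int_{Q^\perp}\eta\,\overline{\psi_X}=\int_{hQ^\perp}\eta\,\overline{\psi_{hX}}.$$
The last integral is the average of $c$ over $hX+hQ$. If $b$ is small enough, every element of this coset has norm less than $\|X\|$.

The nilpotent elements of norm one form a compact set. By the hypothesis on $\Sigma$, the above therefore applies to all $X\in\Sigma$ outside a ball that does not depend on $\eta$. Since $c$ vanishes off $\Sigma$, induction on $\|X\|$ shows that $c$ is determined by its values on that ball, which is finite modulo $L^\perp$.
\end{proof}

\subsection{Descent along a sequence}\label{descentsection}

Let $\omega\subset\fm$ be a domain, $T\subset M$ a maximal torus, $f_j$ a sequence of moderate functions supported in $\omega$, and $Z_j$ a sequence in $\ft^{reg}$. After passing to a subsequence, each sequence $|\alpha(Z_j)|$, for $\alpha$ an absolute root, is bounded or tends to infinity. The roots of the first kind form a Galois stable set that contains every root in its rational span. They are the roots of an $F$-subgroup $H\supset T$ which is the centralizer of a subtorus of $T$. Write
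$$Z_j=S_j+Y_j,\qquad S_j\text{ central in }\fh,\quad Y_j\in\ft\cap[\fh,\fh].$$
Then $Y_j$ is bounded, and $|\alpha(S_j)|\to\infty$ for each root $\alpha$ outside $H$. Define
$$\eta_j(Y)=\hat f_j(S_j+Y),\qquad Y\in\fh.$$
We use the notation of section \ref{radialformula} for the pair $(M,H)$ in place of $(G,M)$, and we choose $L_0$ so that $L_0\cap\fh$ is adapted.

\begin{lemma}\label{descent}
For each standard lattice $L\subset\fm$ there is an integer $j(L)$ such that the following hold for $j\geq j(L)$.

(i) The ratio $|D_M(S_j+Y)|/|D_H(Y)|$ is a positive constant on $L_H\cap\fh^{reg}$. In particular, $\eta_j$ is integrable on $L_H$. Formula (\ref{eq:radiallie}) holds for $S=S_j$ and $\phi=\hat f_j$.

(ii) If $X\in\fh$ and $f_j$ vanishes on $-X+L^\perp$, then $X\notin\Sp_{L_H}(\eta_j)$.

\noindent Moreover, the functions $\eta_j|_{L_H}$, $j\geq j(L)$, span a finite-dimensional space.
\end{lemma}

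\begin{proof}
Part (i) follows from proposition \ref{radial}(ii), since $\|(\ad S_j|_\fq)^{-1}\|\to0$ and $\hat f_j$ is moderate. For (ii), let $\Omega=K_0(X+L^\perp)$. By the definition of the Fourier transform,
$$\int_La_\Omega(Z)\,\hat f_j(S_j+Y+Z)\,dZ=\int_{-\Omega}f_j\,\overline{\psi_{S_j+Y}}.$$
This is zero because $f_j$ is invariant, and we conclude by (\ref{eq:fourier}).

By (ii), the spectrum of $\eta_j$ on $L_H$ lies in $\Sigma=\fh\cap(-\omega+L^\perp)$. Invariant polynomials on $\fm$ are bounded on $\omega$. So those that are homogeneous of positive degree vanish at any limit of elements $c_iX_i$ with $X_i\in\Sigma$ and $c_i\to0$. Such a limit is nilpotent, and lemma \ref{howe} gives the last assertion.
\end{proof}

As a first application, we show that the support of $\hat f$ can be seen at a fixed scale.

\begin{lemma}\label{scale}
Given $\omega$ and $\ft$, there are lattices $\Lambda_0,\Lambda_1\subset\fm$ with the following property. If $f$ is moderate and supported in $\omega$, and $\hat f(Z)\neq0$ for some $Z\in\ft^{reg}$, then $\int_{X+\Lambda_0}\hat f\neq0$ for some $X\in Z+\Lambda_1$.
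\end{lemma}

\begin{proof}
Suppose not, and fix a lattice $\Lambda\subset\fm$. Then there are $f_j$ and $Z_j$ such that $\hat f_j(Z_j)\neq0$, but $\hat f_j$ has integral zero on every coset of $p^j\Lambda$ in $Z_j+p^{-j}\Lambda$. Apply the construction above, and choose a standard lattice $L$ that contains every $Y_j$. The functions $\eta_j|_{L_H}$, $j\geq j(L)$, span a finite-dimensional subspace of $L^1(L_H)$. So there is an $n\geq0$ such that an element of this subspace is zero as soon as its integrals over all cosets of $p^nL_H$ are zero.

Let $a$ be the characteristic function of $p^nL$. Since $S_j+L=Z_j+L$, the left side of (\ref{eq:radiallie}) vanishes for all $Y\in L_H$ when $j$ is large. The right side is a non-zero multiple of $\int_{Y+p^nL_H}\eta_j$. Hence $\eta_j=0$ almost everywhere on $L_H$. But $\eta_j$ is constant and non-zero near $Y_j$, a contradiction.
\end{proof}

\subsection{On the proof that irreducible characters are sparse}

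\begin{proposition}\label{charactersparse}
Let $s\in G(F)$ be semisimple and $M=G_s$. If $\omega$ is a sufficiently small domain around $0$ in $\fm$, then the functions $(\theta_\pi)_{s,\omega}$, for $\pi$ irreducible, form a sparse family.
\end{proposition}

\begin{proof}
Let $L\subset\fg$ be as in proposition \ref{spectrum}, and take $\omega\subset M(F)L_M$. Fix a Cartan subalgebra $\ft\subset\fm$, and let $\Lambda_0,\Lambda_1$ be given by lemma \ref{scale}. The set $\omega\cap\Lambda_0^\perp$ is compact and open. So it is a finite disjoint union of compact open sets $E_i$ such that $m_iE_i\subset L_M$ for some $m_i\in M(F)$. There is a lattice $\Lambda_2\subset\fm$ such that the characteristic function of each $m_iE_i$ is a linear combination of the characters $\psi_{X'}$ of $L_M$ with $X'\in\Lambda_2$. None of these choices involves $\pi$.

Let $f=(\theta_\pi)_{s,\omega}$, and suppose that $\hat f(Z)\neq0$ with $Z\in\ft^{reg}$. For some $X\in Z+\Lambda_1$ we have
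$$0\neq\int_{X+\Lambda_0}\hat f=\mathrm{vol}(\Lambda_0)\int_{\omega\cap\Lambda_0^\perp}f\,\overline{\psi_X}=\mathrm{vol}(\Lambda_0)\sum_i\int_{m_iE_i}\eta_\pi\,\overline{\psi_{m_iX}}.$$
Hence, for some $i$, the coset $m_iX+\Lambda_2$ contains an element $X_1$ of $\Sp_{L_M}(\eta_\pi)$. Let $R\subset\fg$ be a lattice that contains $\Lambda_1$ and all of the $m_i^{-1}(\Lambda_2+L^\perp)$. Then $Z+R$ contains $m_i^{-1}(X_1+L^\perp)$.

If $Z'\in\ft^{reg}$ is a second point with $\hat f(Z')\neq0$, proposition \ref{spectrum} now shows that $Z'+R$ meets $G(F)(Z+R)$. Since $\ft$ is also a Cartan subalgebra of $\fg$, lemma \ref{perturb} finishes the proof.
\end{proof}

\subsection{On whether a sparse family can concentrate near the singular set}

We come to the uncertainty principle. Let $\bullet$ stand for either $reg$ or $ell$.

\begin{proposition}\label{uncertainty}
For every sparse family on $\fm$ there is a compact set $C\subset\fm^\bullet$ such that any member of the family that vanishes on $C$ vanishes on $\fm^\bullet$.
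\end{proposition}

\begin{proof}
Suppose not. Then there are members $f_j$, none identically zero on $\fm^\bullet$, such that on each compact subset of $\fm^\bullet$ we have $f_j=0$ for large $j$. By Fourier inversion or lemma \ref{elliptic}, $\hat f_j$ is not identically zero on $\fm^\bullet$. After passing to a subsequence, there are a Cartan subalgebra $\ft$ and points $Z_j\in\ft\cap\fm^\bullet$ with $\hat f_j(Z_j)\neq0$. We apply the construction of section \ref{descentsection}, so that $\eta_j(Y_j)\neq0$.

We first isolate the part of $\eta_j$ that stays bounded. Take representatives for the finitely many conjugacy classes of Cartan subalgebras of $\fh$. On each of them, $\eta_j$ is supported in a bounded number of cosets of a fixed lattice. We number these cosets and pass to a subsequence along which each is constant or tends to infinity. Let $\omega_H\subset\fh$ be a domain that contains the constant cosets and the $Y_j$, and let $\xi_j$ be the product of $\eta_j$ with the characteristic function of $\omega_H$. The conjugates of a lattice meet each Cartan subalgebra in a bounded set. Therefore, for each standard lattice $L$,
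\begin{equation}\label{eq:agree}
\xi_j=\eta_j\ \text{ on }L_H\text{ for all large }j.
\end{equation}
On the other hand, $\omega_H\subset H(F)L_H$ for some standard $L$. By lemma \ref{descent}, after discarding finitely many terms, the $\xi_j$ span a finite-dimensional space $\mathcal{E}$ of moderate functions on $\fh$ supported in $\omega_H$.

Now let $X\in\fh\cap\fm^\bullet$. The Fourier transforms on $\fh$ of the elements of $\mathcal{E}$ are locally constant near $X$. As $\mathcal{E}$ is finite-dimensional, we can choose a standard lattice $L$ so large that all of them are constant on $X+(L^\perp\cap\fh)$, and that $-X+L^\perp\subset\fm^\bullet$. For large $j$, the function $f_j$ vanishes on $-X+L^\perp$. Lemma \ref{descent}(ii) and (\ref{eq:agree}) then give
$$\hat\xi_j(X)=\int_{L_H}\xi_j\,\overline{\psi_X}=\int_{L_H}\eta_j\,\overline{\psi_X}=0.$$

The linear forms $\xi\mapsto\hat\xi(X)$ on $\mathcal{E}$, for $X\in\fh\cap\fm^\bullet$, are spanned by finitely many of them. So there is a $j$ for which $\hat\xi_j$ vanishes on all of $\fh\cap\fm^\bullet$. This set is dense in $\fh^\bullet$. (In the elliptic case, $H$ contains an elliptic maximal torus of $M$, so its elliptic maximal tori are elliptic in $M$.) Since $\hat\xi_j$ is a moderate function, it vanishes on $\fh^\bullet$. By Fourier inversion or lemma \ref{elliptic}, so does $\xi_j$. But $Y_j\in\fh^\bullet$ and $\xi_j(Y_j)\neq0$, a contradiction.
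\end{proof}

\section{Proofs of the main theorems}\label{proofs}

We first list the properties of characters that enter the proof, so that theorems \ref{main1} and \ref{main3} can be treated together.

\subsection{Families of finite type}

Let $\gamma\in G(F)^{reg}$ and $T=G_\gamma$. The roots $\alpha$ of $T$ with $|\alpha(\gamma)|\leq1$ define a parabolic $F$-subgroup $P_\gamma$, and those with $|\alpha(\gamma)|=1$ define a Levi factor of it. Let $A_\gamma$ be the maximal split central torus of this Levi factor, and put
$$A_\gamma^+=\{z\in A_\gamma(F):|\alpha(z)|\leq1\text{ whenever }|\alpha(\gamma)|<1\}.$$
For $z\in A_\gamma^+$, the element $z\gamma$ is regular and $P_{z\gamma}=P_\gamma$.

\begin{definition}\label{finitetype}
A family $\mathcal{F}$ of locally constant class functions on $G(F)^{reg}$ is of \emph{finite type} if it satisfies the following conditions.

(a) For each $\gamma\in G(F)^{reg}$ there are an integer $N$ and a compact open subgroup $T_0\subset G_\gamma(F)$, with $\gamma T_0\subset G(F)^{reg}$, such that $t\mapsto\theta(\gamma t)$ is a linear combination of at most $N$ smooth characters of $T_0$ for every $\theta\in\mathcal{F}$.

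(b) For each semisimple $s\in G(F)$ and each sufficiently small domain $\omega$ around $0$ in $\fg_s$, the functions $\theta_{s,\omega}$, $\theta\in\mathcal{F}$, form a sparse family.

(c) There is an integer $N$ such that, for every $\gamma\in G(F)^{reg}$ and $\theta\in\mathcal{F}$, the function $z\mapsto\theta(z\gamma)$ agrees on $A_\gamma^+$ with a linear combination of at most $N$ quasi-characters of $A_\gamma(F)$.
\end{definition}

If $\mathcal{F}_1,\dots,\mathcal{F}_k$ are of finite type, then so is the family of all sums $\sum c_i\theta_i$ with $c_i\in\mathbb{C}$ and $\theta_i\in\mathcal{F}_i$.

\begin{lemma}\label{charactersfinite}
The irreducible characters of $G(F)$ form a family of finite type.
\end{lemma}

\begin{proof}
Conditions (a) and (b) are propositions \ref{localformula} and \ref{charactersparse}. By Casselman's theorem \cite{casselman}, $\theta_\pi(z\gamma)$ is the value at $z\gamma$ of the character of the unnormalized Jacquet module of $\pi$ along $P_{z\gamma}=P_\gamma$. Embed $\pi$ in a representation parabolically induced from an irreducible supercuspidal one. By the geometric lemma \cite{bz}, the Jacquet module has a filtration with at most $|W|$ steps, on each of which $A_\gamma(F)$ acts by a quasi-character. This gives (c).
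\end{proof}

\subsection{On the proof that finitely many elements suffice}

\begin{lemma}\label{compact}
Let $\mathcal{F}$ be of finite type and let $T\subset G$ be a maximal torus. There is a compact set $C\subset G(F)^{reg}$ such that any $\theta\in\mathcal{F}$ that vanishes on $C$ vanishes on $T(F)^{reg}$. If $T$ is elliptic, we may take $C\subset G(F)^{ell}$.
\end{lemma}

\begin{proof}
We first find a compact set $C_T\subset T(F)$ such that vanishing on the regular elements of $C_T$ implies vanishing on $T(F)^{reg}$. The valuation map $v:T(F)\to X_*(T)\otimes\mathbb{R}$ has compact kernel and discrete image. The signs of the roots on $v(\gamma)$ divide $T(F)$ into finitely many parts, and $A_\gamma^+$ depends only on the part. Each part has the form $v^{-1}(\sigma)$, where $\sigma$ is a relatively open rational polyhedral cone. We can write $\sigma=\sum_{i=1}^r\mathbb{R}_{>0}\,v(z_i)$ with $z_i\in A_\gamma^+$.

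Every regular element of the part is therefore of the form $z_1^{a_1}\cdots z_r^{a_r}\gamma_0$, where the $a_i$ are non-negative integers and $\gamma_0$ is a regular element of the compact set $v^{-1}\big(\sum(0,1]\,v(z_i)\big)$. By (c), the function $a\mapsto\theta(z_1^{a_1}\cdots z_r^{a_r}\gamma_0)$ satisfies a monic linear recurrence of order $N$ in each variable. It vanishes identically if it vanishes when all $a_i<N$. This gives $C_T$.

For each $s\in C_T$, choose $\omega$ as in (b). Proposition \ref{uncertainty} gives a compact set $C_s\subset\omega\cap\fg_s^{reg}$ such that vanishing on $s\exp(C_s)$ implies vanishing on the regular elements of $s\exp(\omega\cap\ft)$. If $T$ is elliptic, we may take $C_s\subset\fg_s^{ell}$, and then $s\exp(C_s)\subset G(F)^{ell}$. Finitely many of the sets $s\exp(\omega\cap\ft)$ cover $C_T$, and we let $C$ be the union of the corresponding sets $s\exp(C_s)$.
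\end{proof}

The characters in condition (a) can have arbitrarily large order. The next lemma shows that this does no harm.

\begin{lemma}\label{modp}
Let $T_0$ be an abelian pro-$p$ group, and let $\phi\neq0$ be a linear combination of at most $p^k$ smooth characters of $T_0$. Then $\phi$ is nowhere zero on some coset of $T_0^{p^k}$.
\end{lemma}

\begin{proof}
Extend the $p$-adic absolute value from $\mathbb{Q}$ to $\mathbb{C}$. Since $\phi$ takes finitely many values, we may scale it so that their largest absolute value is $1$. Its reduction $\bar\phi$ is then a non-zero function with values in a field of characteristic $p$.

Let $\chi_i$ be the characters that occur in $\phi$, and let $\tau_t$ be translation by $t\in T_0$. We have $\prod_i(\tau_t-\chi_i(t))\phi=0$. Each $\chi_i(t)$ is a root of unity of $p$-power order, so it reduces to $1$. Hence
$$(\tau_t^{p^k}-1)\bar\phi=(\tau_t-1)^{p^k}\bar\phi=0.$$
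Thus $\bar\phi$ is constant on each coset of $T_0^{p^k}$, and it is non-zero on one of them.
\end{proof}

\begin{proposition}\label{opensets}
Let $\mathcal{F}$ be of finite type. There are finitely many non-empty open subsets $V_j$ of $G(F)^{reg}$ such that assertions (i) and (ii) of theorem \ref{main1} hold for every $\theta\in\mathcal{F}$.
\end{proposition}

\begin{proof}
Let $C$ be the union of the compact sets of lemma \ref{compact}, taken over representatives of the conjugacy classes of maximal tori. For $\gamma\in C$, let $N$ and $T_0$ be as in (a). We shrink $T_0$ so that it is pro-$p$, and we choose $k$ with $p^k\geq N$. Since $F$ has characteristic zero, $T_0^{p^k}$ is open and of finite index in $T_0$. For each of its cosets in $\gamma T_0$, the union of the $G(F)$-conjugates of that coset is an open subset of $G(F)^{reg}$. It lies in $G(F)^{ell}$ if $\gamma$ is elliptic, and it is disjoint from $G(F)^{ell}$ otherwise. The open sets attached to finitely many $\gamma$ cover $C$, and we take all of these as the $V_j$.

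If $\theta\neq0$, then $\theta$ is non-zero at a point of $C$, hence at a point of one of the chosen sets $\gamma T_0$. If $\theta$ is not identically zero on $G(F)^{ell}$, we may take these points to be elliptic. Lemma \ref{modp} now gives the result.
\end{proof}

\begin{proof}[Proof of theorems \ref{main1} and \ref{main2}]
By lemma \ref{charactersfinite}, the linear combinations of at most $\ell$ irreducible characters form a family of finite type. So theorem \ref{main1} follows from proposition \ref{opensets}.

For theorem \ref{main2}, take $\ell=2$, and let $\Gamma$ consist of one element of each $V_j$. In (i) we obtain $\theta_\pi=\theta_{\pi'}$ on $G(F)^{reg}$, so $\pi\cong\pi'$ by linear independence of characters. In (ii) we obtain $\theta_\pi=\theta_{\pi'}$ on $G(F)^{ell}$. Now $\pi$ has a pseudo-coefficient $\phi$ (see \cite{kazhdan,clozel}). This means that the non-elliptic regular orbital integrals of $\phi$ vanish, that $\tr\pi(\phi)=1$, and that $\phi$ has trace zero in every other irreducible tempered representation with the same central character. In particular $\theta_\pi$ is not identically zero on $G(F)^{ell}$, so $\pi$ and $\pi'$ have the same central character. The Weyl integration formula gives $\tr\pi'(\phi)=1$, and so $\pi'\cong\pi$.
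\end{proof}

\subsection{On endoscopic character identities}

We now assume that the derived group of $G$ is simply connected. Then centralizers of semisimple elements of $G$ are connected, and regular elements are strongly regular. Formula (\ref{eq:tran}) has an analogue for Lie algebras, for which we use the same notation. We need two known results.

The first is descent of transfer factors (\cite[Section 1]{ls2}; see also \cite{waldspurger}). Let $s\in G(F)$ be semisimple and $M=G_s$. Let $s_1',\dots,s_k'$ represent the stable classes in $G'(F)$ that are images of $s$, chosen so that each $M_i'=G'_{s_i'}$ is quasi-split. Then $M_i'$ is an endoscopic group of $M$. For small regular $Y\in\fm$, the stable classes related to $se^Y$ are those of the elements $s_i'e^{Y'}$ with $Y'\in\fm_i'$ related to $Y$. The number of stable classes $Y'$ that give the same class in $G'(F)$ depends only on $i$. Moreover, $\Delta(s_i'e^{Y'},se^Y)$ is a constant multiple of the Lie algebra transfer factor of $(Y',Y)$. Consequently there are constants $c_i$ such that, for every sufficiently small domain $\omega$ around $0$ and every stable $\theta'$,
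\begin{equation}\label{eq:lsdescent}
\Tran(\theta')_{s,\omega}=\sum_ic_i\Tran\big(\theta'_{s_i',\omega_i}\big).
\end{equation}
Here $\omega_i\subset\fm_i'$ is the domain obtained from $\omega$ by pulling back along the finite map $\fm_i'/\!/M_i'\to\fm/\!/M$. It is small when $\omega$ is small.

The second is the theorem of Waldspurger \cite{waldspurger}, made unconditional by Ng\^o \cite{ngo} (see \cite[Theorem 4.1.3]{kazvar}). For compatible invariant forms, the Fourier transform commutes with the transfer of test functions on Lie algebras up to a constant, and it preserves stable distributions. Dually, if $f'$ is a stable moderate function on $\fm_i'$ supported in a domain, then
\begin{equation}\label{eq:waldspurger}
\widehat{\Tran(f')}=\epsilon_i\Tran(\hat f')
\end{equation}
for a constant $\epsilon_i$. Changing the invariant form changes $\hat f'$ by a scalar and by a linear automorphism that preserves each Cartan subalgebra, so it has no effect on definition \ref{sparsedef}.

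\begin{proposition}\label{transferfinite}
If $\mathcal{F}'$ is a family of stable functions on $G'(F)^{reg}$ of finite type, then $\Tran(\mathcal{F}')$ is of finite type.
\end{proposition}

\begin{proof}
Let $T\subset G$ be a maximal torus. There are at most $|W|$ isomorphisms $\iota$ over $F$, from $T$ to maximal tori of $G'$, such that the elements $\iota(\gamma)$ represent the terms of (\ref{eq:tran}) for every $\gamma\in T(F)^{reg}$. The factor $\Delta(\iota\gamma,\gamma)$ and the absolute values of the discriminants are locally constant in $\gamma$. This gives condition (a).

For (c), use $\chi$-data that are trivial on the asymmetric roots. A symmetric root is trivial on the split torus $A_\gamma$, so $\Delta_{II}$ does not change when $\gamma$ is multiplied by $z\in A_\gamma^+$. The terms $\Delta_I$ and $\Delta_{III_1}$ depend only on $T$ and $\iota$, and $\Delta_{III_2}$ is a quasi-character of $T(F)$ \cite[Section 3]{ls1}. The absolute values of the discriminants are also multiplied by quasi-characters of $z$. Finally, the roots of $G'$ are among those of $G$, so $\iota(A_\gamma)\subset A_{\iota\gamma}$ and $\iota(A_\gamma^+)\subset A_{\iota\gamma}^+$. Thus (c) for $\mathcal{F}'$ implies (c) for its transfer.

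For (b), the functions in (\ref{eq:lsdescent}) are moderate, since Lie algebra transfer factors have constant absolute value. By (\ref{eq:lsdescent}) and (\ref{eq:waldspurger}), the support of the Fourier transform of $\Tran(\theta')_{s,\omega}$ on a Cartan subalgebra of $\fm$ is covered by the images of the corresponding supports for the functions $\theta'_{s_i',\omega_i}$, under finitely many fixed linear isomorphisms of Cartan subalgebras. Each of those supports lies in a bounded number of cosets of a fixed lattice, and so the same is true of their union.
\end{proof}

\begin{proof}[Proof of theorem \ref{main3}]
By lemma \ref{charactersfinite} and proposition \ref{transferfinite}, the differences $\theta-\Tran(\theta')$ form a family of finite type. Let $V_1,\dots,V_m$ be given by proposition \ref{opensets}. A member of the family that has a zero in every $V_j$ vanishes identically.
\end{proof}

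\end{document}
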